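\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
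\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[The X--ray transform on flag manifolds]{The X--ray transform on
  real flag manifolds;\\ kernel and range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Many real flag manifolds $G/P$ are covered by projective lines, and
  sections of the target bundle of any first BGG operator can be
  integrated over these lines. We determine both the kernel and the
  range of this transform when $P$ is defined by a simple root of
  multiplicity one which lies on at least one edge of the Dynkin
  diagram and on no multiple edge. The kernel is the image of the
  first BGG operator. The range is the solution space of an explicit
  invariant system of differential equations, which generalizes the
  ultrahyperbolic equation of F.~John.

  The result holds for all finite dimensional irreducible
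  representations of $G$. It covers all maximal parabolics in the
  split groups of types $A$, $D$ and $E$ and rank at least two, the
  ultrahyperbolic quadrics, and homogeneous models of parabolic contact
  structures of types $B$, $C$, $D$, $E$ and $F$. The theorem of
  Eastwood and Goldschmidt on complex projective space is obtained
  from one of these cases by passing to a quotient.
\end{abstract}

\subjclass[2020]{Primary: 53C65, 44A12; Secondary: 22E46, 53C15,
  53D10, 58J10}

\keywords{X--ray transform, BGG sequence, John equation, flag
  manifold, parabolic contact structure}

\maketitle

\section{Introduction}\label{1}
The differential complexes which \v Cap and Sala\v c associate to
parabolic conformally symplectic structures in \cite{PCS2,PCS3} have
their origin in integral geometry. Eastwood and Goldschmidt proved in
\cite{E-G} that, for $n\geq 2$, a symmetric tensor field on $\C P^n$
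whose integrals over all closed geodesics vanish is a symmetrized
covariant derivative. By Section 3.4 of \cite{PCS2}, $\C P^n$ is a
quotient of the flat contact projective structure, and the operator in
this theorem descends from a Bernstein--Gelfand--Gelfand (BGG)
operator. Now BGG sequences exist for all parabolic contact
structures, and indeed on all flag manifolds $G/P$. This raises the
question whether they govern an integral transform in general, and if
so, how the range of that transform can be recognized.

On real projective space and its affine part, both questions have been
answered. The kernel of the X--ray transform on one--forms was found
by Michel \cite{Michel}, and Bailey and Eastwood \cite{B-E} treated
general tensor fields. The description of the range by differential
equations starts with John \cite{John}, see \cite{GGS, Sharafutdinov,
  Eastwood} for extensions. For functions and sections of line
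bundles, there are range theorems for Radon transforms between
Grassmannians \cite{Oshima, Kakehi, DM}, a general theory of Radon
transforms of $\mathcal D$--modules on complex flag manifolds
\cite{MT}, and injectivity results for null geodesics
\cite{Ilmavirta}. The Riemannian X--ray transform on Grassmannians,
which uses a different family of curves, is studied in \cite{GG}. We
are not aware of an earlier description of the kernel and the range on
BGG bundles over general flag manifolds.

In this article we give such a description. Let $X=G/P$ be a real flag
manifold defined by a simple restricted root $\al$. We assume that
$\al$ has multiplicity one, is not isolated in the Dynkin diagram, and
lies on no multiple edge. Then $X$ carries a family $Y$ of projective
lines. An irreducible representation $V$ of $G$ determines a first BGG
operator $D$ on $X$ and a transform $T_V$ given by integration over
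these lines. We construct an invariant differential operator $\cJ_V$
on $Y$ and prove in Theorem \ref{thm3.2} that the sequence
$$
0\to V\to\Ga(X,\cH_0)\xrightarrow{\ D\ }\Ga(X,\cH_1)
\xrightarrow{\ T_V\ }\Ga(Y,\cF_V)\xrightarrow{\ \cJ_V\ }
\Ga(Y,\cK\otimes V)
$$
of spaces of smooth sections is exact. In particular, the range is
described by local conditions alone. For trivial $V$ these are
equations of order four or six, which can be read off from the part of
the Dynkin diagram at distance at most two from $\al$. The theorem
applies to real Grassmannians, to the transform along null geodesics
in all signatures $(p,q)$ with $p,q\geq 2$, and to all maximal
parabolics in the split groups of types $E_6$, $E_7$ and $E_8$. The
parabolic contact structures to which it applies are listed in Section
\ref{3.3}, where we also descend the result to $\C P^n$.

Section \ref{2} deals with trivial $V$. For the kernel, we restrict to
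the real projective planes contained in $X$. Restriction to real
projective subspaces is also the starting point of \cite{E-G}, where
it is traced back to a remark of Demailly. Here Kostant's theorem
\cite{Kostant} shows that planes suffice. Most of the work concerns
the range. On each plane, an arbitrary odd function on oriented lines
comes from a two--form, which is obtained by a Fourier transform. The
condition that these two--forms fit together on $X$ is transformed
into our equations, and we prove that the resulting form on $X$ is
automatically closed. In Section \ref{3} we pass to arbitrary $V$ by
the translation principle \cite{Zuckerman}, using Casimir operators as
in \cite{Casimir}.

Some restriction on $\al$ is needed, as the examples in Section
\ref{3.4} show. We do not claim that ours is necessary in every case,
and the article leaves open the flag manifolds for which $\al$ lies on
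a multiple edge or has higher multiplicity.

\section{The X--ray transform of one--forms}\label{2}
We first describe the lines and planes in a flag manifold and relate
them to Kostant's harmonic forms. After determining the kernel of the
transform, we introduce the John equations and show that they
characterize its range.

\subsection{Lines and planes}\label{2.1}
Let $\fg$ be a non--compact real form of a complex simple Lie algebra,
and let $G$ be the corresponding connected subgroup of the simply
connected complex group. Fix an Iwasawa decomposition $G=KAN$, let $M$
be the centralizer of $A$ in $K$, and put $B=MAN$. We write $\Delta$
for the set of simple restricted roots, $\fg_\ga$ for restricted root
spaces, and $\ga^\vee\in\fa$ for coroots.

For $\al\in\Delta$, the coefficient of $\al$ defines a grading
$\fg=\bigoplus\fg_i$. Let $\fg_-$ and $\fp_+$ be its negative and
positive parts, let $\fp=\fg_0\oplus\fp_+$, and let $P\supset B$ be
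the normalizer of $\fp$. Every component of $P$ meets $M$. We put
$X=G/P$, with base point $o$. The $P$--submodule
$\fg_{-1}\subset\fg/\fp$ defines a bracket generating distribution
$H\subset TX$, and $P_+=\exp(\fp_+)$ acts trivially on this submodule.

\begin{definition}\label{def2.1}
  The flag manifold $X$ is \textit{admissible} if $\dim(\fg_\al)=1$,
  the root $\al$ has at least one neighbor in the Dynkin diagram of
  $\Delta$, and all edges at $\al$ are simple.
\end{definition}

This holds for all simple roots of $\mathfrak{sl}(n,\R)$ and
$\mathfrak{so}(n,n)$ with $n\geq 3$ and of the split forms of $E_6$,
$E_7$ and $E_8$. It also holds for the first $p-2$ simple roots of
$\mathfrak{sp}(2p,\R)$ and of $\mathfrak{so}(p,q)$ with $q>p$, for the
long end of any restricted diagram of type $F_4$, and for the short
end in split $F_4$. From now on, $X$ is assumed to be admissible.

A neighbor $\be$ of $\al$ is conjugate to $\al$ under the Weyl group,
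so it has multiplicity one. Hence $\fg_{\pm\al}$ and $\fg_{\pm\be}$
generate a subgroup $S_\be\cong SL(3,\R)$ of $G$. We choose the
isomorphism such that $SO(3)\subset K$ and such that the elementary
matrices $E_{12}$ and $E_{23}$ span $\fg_\al$ and $\fg_\be$, with
$E_{12}$ independent of $\be$. The orbit of $o$ defines an embedding
$j_\be:\R P^2\to X$ with $j_\be([e_1])=o$. The $G$--translates of the
images of the maps $j_\be$ are called \textit{planes}. The image
$\ell_0$ of $\{x_3=0\}$ does not depend on $\be$, and its translates
are called \textit{lines}. The stabilizer of $\ell_0$ is the parabolic
subgroup $Q\supset B$ obtained by crossing the neighbors of $\al$, so
the space of lines is $Y=G/Q$.

The set $S_\be B$ is the parabolic subgroup whose Levi factor has
simple roots $\al$ and $\be$. Therefore $B$ preserves $j_\be(\R P^2)$
and permutes the images of the lines of $\R P^2$. The tangent space of
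this plane at $o$ is represented by
$$
w_\be:=E_{21}\wedge E_{31}\in\La^2\fg_{-1}.
$$
Thus $b\cdot w_\be=\chi_\be(b)w_\be$ for a character $\chi_\be$ of
$B$, whose derivative on $\fa$ is $-2\al-\be$. We denote by $W_\be$
the irreducible $\fg_0$--module generated by this highest weight
vector. It is invariant under $P$.

A \textit{linked pair} $(\be,\ga)$ consists of a neighbor $\be$ of
$\al$ and a root $\ga\in\Delta\setminus\{\al,\be\}$ which is adjacent
either to $\be$ (\textit{type I}) or to $\al$ (\textit{type II}). For
such a pair, any non--zero $Z\in\fg_{-\ga}$ is a highest weight vector
for $S_\be$. In type I it generates a copy of $S^c\R^{3*}$, where
$c=-\ga(\be^\vee)$. In type II it generates a copy of $\R^3$, and we
put $c=1$. Hence $Z$ extends to a $\fg$--valued homogeneous polynomial
of degree $c$ on $\R^{3*}$, respectively on $\R^3$, such that for
$s\in S_\be$
\begin{equation}\label{Zpoly}
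Z(se_3^*)=\Ad(s)Z\quad\text{(type I)},\qquad
Z(se_1)=\Ad(s)Z\quad\text{(type II)}.
\end{equation}
We also put $k=1-(2\al+\be)(\ga^\vee)$. So $(c,k)$ is one of $(1,2)$,
$(1,3)$, $(2,2)$ in type I, and it equals $(1,3)$ in type II. Since
$w_\be$ is annihilated by $\fg_\ga$ and has eigenvalue $k-1$ under
$\ga^\vee$, the representation theory of $\mathfrak{sl}_2$ gives
\begin{equation}\label{Zk}
Z^k\cdot w_\be=0\qquad\text{for all }Z\in\fg_{-\ga}.
\end{equation}
We will often use that the pairs $(se_1,se_3^*)$ with $s\in SL(3,\R)$
are exactly the pairs $(x,\xi)$ of non--zero elements with $\xi(x)=0$.

Lines are tangent to $H$, so sections of $H^*$ can be integrated over
oriented lines. A function on oriented lines is \textit{odd} if it
changes sign with the orientation. The smooth odd functions are the
sections of a homogeneous line bundle $\cF\to Y$, and the
\textit{X--ray transform} is
$$
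T:\Ga(H^*)\to\Ga(\cF),\qquad T\si(\ell)=\int_\ell\si.
$$

\subsection{Harmonic forms}\label{2.2}
We recall the facts about the BGG machinery with trivial coefficients
that we need. The Kostant codifferential $\partial^*$ on
$\La^*(\fg/\fp)^*$ is $P$--equivariant, so it acts on differential
forms on $X$. The following results can be found in \cite{Kostant} and
in Section 3.3 of \cite{book}, respectively in \cite{CSS,CD}.

(K) The group $P_+$ acts trivially on
$\ker(\partial^*)/\im(\partial^*)$. In degree $i$, evaluation
identifies this quotient with the dual of a $\fg_0$--submodule
$\cW_i\subset\La^i\fg_-$. Consider the reduced words
$s_{\nu_1}\cdots s_{\nu_i}$ in the Weyl group of $\fg_\C$ for which the
roots $\nu_1,\ s_{\nu_1}\nu_2,\ s_{\nu_1}s_{\nu_2}\nu_3,\dots$ all
occur in $\fp_+$. The complexification of $\cW_i$ is a multiplicity
free sum of irreducibles, whose highest weight vectors are the wedge
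products of the corresponding negative root vectors.

(L) Let $\pi$ be the projection from $\ker(\partial^*)$ to
$\ker(\partial^*)/\im(\partial^*)$. For each section $F$ of the bundle
induced by this quotient, there is a unique differential form $LF$
with $\partial^*LF=0$, $\pi(LF)=F$ and $\partial^*dLF=0$. The map $L$
is a linear differential operator.

In particular, a closed form $\Theta$ with $\partial^*\Theta=0$ and
$\pi(\Theta)=0$ vanishes.

\begin{lemma}\label{lem2.2}
  We have $\cW_1=\fg_{-1}$ and $\cW_2=\bigoplus_\be W_\be$. The module
  $\cW_3$ is generated by the elements $w_\be\wedge Z(e_1^*)$ for
  linked pairs of type I and $w_\be\wedge Z(e_2)$ for linked pairs of
  type II, where $Z$ runs through $\fg_{-\ga}$.
\end{lemma}
\begin{proof}
  Choose a Cartan subalgebra containing $\fa$ and a compatible
  positive system for $\fg_\C$. Each simple root then restricts to
  zero or to an element of $\Delta$. By multiplicity one, $\al$ and
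  each of its neighbors come from a unique root, which is simple and
  which we denote by the same letter. The coroots of these roots lie
  in $\fa$. So whether a simple root of $\fg_\C$ is adjacent to one of
  them depends only on its restriction.

  A word as in (K) has to start with $\nu_1=\al$ and to continue with
  a neighbor $\nu_2=\be$. This gives the roots $\al$ and $\al+\be$,
  and hence the claims in degrees one and two. Next,
  $s_\al s_\be\al=\be$ does not occur in $\fp_+$, and neither does
  $s_\al s_\be\nu=\nu$ for a simple root $\nu$ orthogonal to $\al$ and
  $\be$. The remaining choices of $\nu_3$ are those which restrict to
  a root $\ga$ for which $(\be,\ga)$ is linked, and all of them are
  allowed. A representative of $s_\al s_\be$ in $SO(3)\subset S_\be$
  maps $e_3^*$ to $\pm e_1^*$ and $e_1$ to $\pm e_2$. By
  \eqref{Zpoly}, we get the claimed elements, with $Z$ a negative
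  simple root vector in $\fg_{-\ga}\otimes\C$. These root vectors
  generate $\fg_{-\ga}\otimes\C$ under the Lie algebra $\fm$ of $M$.
  Since $\fm$ acts trivially on one--dimensional restricted root
  spaces, it commutes with $S_\be$, and the result follows.
\end{proof}

\begin{lemma}\label{lem2.2b}
  Let $\Om$ be a closed form of degree one or two on $X$ with
  $\partial^*\Om=0$.

  (1) If the pullback of $\Om$ to each plane vanishes, then $\Om=0$.

  (2) The form $\Om$ is exact.
\end{lemma}
\begin{proof}
  (1) The modules $\cW_1$ and $\cW_2$ are generated by $E_{21}$ and by
  the elements $w_\be$, which are tangent to planes. So $\pi(\Om)=0$,
  and hence $\Om=0$.

  (2) Since $K$ is connected, the average of $\Om$ over $K$ is
  cohomologous to $\Om$, and it again lies in $\ker(\partial^*)$. As
  $G=KB$, each plane is a $K$--translate of some $j_\be(\R P^2)$.
  There are no non--zero $SO(3)$--invariant forms of degree one or two
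  on $\R P^2$, so the average vanishes by (1).
\end{proof}

\subsection{The kernel}\label{2.3}
We need the classical theory of the transform on a single plane. View
$S^2$ as the oriented manifold of rays in $\R^3$. For
$0\neq\xi\in\R^{3*}$ let $D_\xi\subset S^2$ be the hemisphere
$\{\xi\geq 0\}$. We consider it as a chain in $\R P^2$, and orient the
line $\ell_\xi=\{\xi=0\}$ such that $\partial D_\xi=2\ell_\xi$. A
two--form $\om$ on $\R P^2$ pulls back to
$$
F(x)\,(x_1dx_2\wedge dx_3+x_2dx_3\wedge dx_1+x_3dx_1\wedge dx_2)
$$
on $\R^3\setminus\{0\}$, where $F$ is odd and positively homogeneous
of degree $-3$. The principal value extends $F$ to a homogeneous
distribution on $\R^3$, and polar coordinates show that its Fourier
transform is
\begin{equation}\label{Fourier}
\widehat F(\xi)=-i\pi\int_{D_\xi}\om .
\end{equation}

\begin{lemma}\label{lem2.3}
  Integration over the hemispheres $D_\xi$ is an isomorphism of
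  Fr\'echet spaces from $\Om^2(\R P^2)$ onto the space of smooth odd
  functions on $\R^{3*}\setminus\{0\}$ which are positively
  homogeneous of degree zero.
\end{lemma}
\begin{proof}
  Among distributions which are smooth off the origin, the Fourier
  transform interchanges those homogeneous of degree $-3$ and those
  homogeneous of degree $0$, see Theorems 7.1.16 and 7.1.18 of
  \cite{Hormander}. It also preserves parity. Odd distributions of
  these degrees are determined by their restrictions to the complement
  of the origin, because the delta distribution is even. So our map is
  a continuous bijection, and the open mapping theorem applies.
\end{proof}

\begin{thm}\label{thm2.3}
  Let $X$ be admissible. Then $\si\in\Ga(H^*)$ satisfies $T\si=0$ if
  and only if $\si=du|_H$ for some $u\in C^\infty(X)$.
\end{thm}
\begin{proof}
  Exact forms lie in the kernel, since lines are closed curves.
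  Conversely, suppose that $T\si=0$, and consider the one--form
  $\tau=L\si$ extending $\si$. By Stokes' theorem and Lemma
  \ref{lem2.3}, $d\tau$ vanishes on each plane. Since
  $\partial^*d\tau=0$, part (1) of Lemma \ref{lem2.2b} gives
  $d\tau=0$, and part (2) shows that $\tau$ is exact.
\end{proof}

\subsection{The John equations}\label{2.4}
For $\ph\in\Ga(\cF)$ and a neighbor $\be$ of $\al$, define a smooth
function on $G\times(\R^{3*}\setminus\{0\})$ by
$$
\ph_\be(g,\xi):=\ph(g\cdot j_\be(\ell_\xi)).
$$
We let the enveloping algebra $\mathcal U(\fg)$ act on functions of
$g$ by left invariant differential operators. A polynomial $p$ on
$\R^3$ with values in $\mathcal U(\fg)$ then defines a differential
operator $p(\partial_\xi)$ in the variables $(g,\xi)$. For
$x,a\in\R^3$, we write $x\times a=\det(x,a,\cdot\,)\in\R^{3*}$.

\begin{definition}\label{def2.4}
  The \textit{John equations} for $\ph\in\Ga(\cF)$ are
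  \begin{align*}
    Z(\partial_\xi\times a)^k\,\ph_\be&=0&&
    \text{for $(\be,\ga)$ of type I, $Z\in\fg_{-\ga}$, $a\in\R^3$,}\\
    Z(\partial_\xi)^3\,\ph_\be&=0&&
    \text{for $(\be,\ga)$ of type II, $Z\in\fg_{-\ga}$.}
  \end{align*}
\end{definition}

The value of a left hand side at $(g,\xi)$ depends only on the jet of
order $k(c+1)\leq 6$ of $\ph$ at the line $g\cdot j_\be(\ell_\xi)$.
These functionals on jets are permuted by $G$, so they span the dual
of a homogeneous vector bundle $\cK\to Y$. Hence the system can be
written as $\cJ\ph=0$ for a $G$--invariant differential operator
$\cJ:\Ga(\cF)\to\Ga(\cK)$. For example, on $\R P^3$ consider the lines
given by $\xi(x)=0$ and $x_4=\eta(x)$, where $x\in\R^3$. The equations
become $\det(\partial_\xi,a,\partial_\eta)^2\ph=0$, so we recover the
squares of John's operators.

To interpret the equations, we invert the transform on each plane. For
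any $\ph\in\Ga(\cF)$, Lemma \ref{lem2.3} provides unique two--forms
$\om_{\be,g}$ on $\R P^2$, depending smoothly on $g$, such that
$$
\int_{D_\xi}\om_{\be,g}=2\ph_\be(g,\xi).
$$
Equivalently, each primitive of $\om_{\be,g}$ has period
$\ph_\be(g,\xi)$ over $\ell_\xi$. Let $F_\be(g,x)$ be the
corresponding homogeneous functions, and put
$f_\be(g):=F_\be(g,e_1)$. This is the value of $\om_{\be,g}$ on
$w_\be$. Uniqueness implies $\om_{\be,gh}=h^*\om_{\be,g}$ whenever
$h\in G$ preserves $j_\be(\R P^2)$ and permutes its lines. In
particular,
\begin{equation}\label{equiv}
F_\be(gs,x)=F_\be(g,sx),\qquad f_\be(gb)=\chi_\be(b)f_\be(g)
\end{equation}
for $s\in S_\be$ and $b\in B$. Moreover, we have
\begin{equation}\label{unlinked}
Zf_\be=0\quad\text{for }Z\in\fg_{-\ga},
\end{equation}
if $\ga=\be$ or if $\ga\in\Delta$ is orthogonal to both $\al$ and
$\be$. Indeed, $\exp(tZ)$ is an element of $S_\be$ fixing $e_1$ in the
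first case, and it fixes the plane pointwise in the second case.

\begin{prop}\label{prop2.4}
  A section $\ph\in\Ga(\cF)$ satisfies the John equations if and only
  if $Z^kf_\be=0$ for all linked pairs $(\be,\ga)$ and all
  $Z\in\fg_{-\ga}$.
\end{prop}
\begin{proof}
  Fix $(\be,\ga)$ and $Z$. Let $p(x)$ be $Z(x\times a)^k$ in type I
  and $Z(x)^3$ in type II. By \eqref{equiv}, we have
  \begin{equation}\label{transl}
  (Z^kf_\be)(gs)=\big((\Ad(s)Z)^kF_\be\big)(g,se_1).
  \end{equation}
  In view of \eqref{Zpoly}, the equation $Z^kf_\be=0$ is thus
  equivalent to $p(x)F_\be(g,x)=0$ for all $g$ and $x\neq 0$ (and all
  $a$ in type I).

  For fixed $g$, the function $pF_\be$ is homogeneous of degree
  $ck-3\geq -1$ and hence locally integrable. By \eqref{Fourier}, its
  Fourier transform is a non--zero multiple of the distribution
  $p(\partial_\xi)\ph_\be$ on $\R^{3*}$. So the John equations follow
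  from $Z^kf_\be=0$. Conversely, they say that this distribution is
  supported in the origin, which means that $pF_\be$ is a homogeneous
  polynomial of degree $ck-3$ in $x$. We have to show that this
  polynomial is zero. In type I, this holds because for $a\neq 0$ it
  vanishes to order $ck$ at $x=a$.

  In type II, the polynomial is constant. By \eqref{transl}, the
  function $h:=Z^3f_\be$ is then right invariant under $S_\be$, so it
  is annihilated by $\fg_{\pm\al}$. Here $\ga$ is a neighbor of $\al$,
  so we can use the group $S_\ga\cong SL(3,\R)$ and assume that
  $Z=E_{32}$ in its Lie algebra. Since $f_\be$ is annihilated by
  $E_{23}$ and has weight $2$ under $\ga^\vee$, the commutation
  relations give $E_{23}h=0$. Therefore $h$ is right invariant under
  the stabilizer of $e_3^*$ in $S_\ga$, and for each $g$ the function
  $s\mapsto h(gs)$ on $SO(3)\subset S_\ga$ descends to $S^2$.

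  Let $r_\theta\in SO(3)$ be the rotation by $\theta$ in the plane
  spanned by $e_2$ and $e_3$, and put $u(\theta)=f_\be(gsr_\theta)$.
  The Iwasawa decomposition in $SL(2,\R)$ and \eqref{equiv} give
  $$
  f_\be(gsr_\theta\exp(tZ))=(1+t^2)\,u(\theta+\arctan t),
  $$
  and hence $h(gsr_\theta)=u'''(\theta)+4u'(\theta)$. Further,
  $r_\pi\in M$ acts on $w_\be$ by $(-1)^2$, so $u$ has period
  $\pi$. Thus our function on $S^2$ is even and has vanishing integral
  over each great circle. By Funk's theorem \cite{Funk}, such a
  function is zero, so $h=0$.
\end{proof}

\subsection{From planes to the flag manifold}\label{2.5}
The next step is to realize the forms $\om_{\be,g}$ as pullbacks of a
single form on $X$.

\begin{prop}\label{prop2.5}
  If $\cJ\ph=0$, then there is a two--form $\Om$ on $X$ such that
  $\partial^*\Om=0$, $\partial^*d\Om=0$, and
  \begin{equation}\label{hemi}
  \int_{D_\xi}j_\be^*g^*\Om=2\ph(g\cdot j_\be(\ell_\xi))
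  \end{equation}
  for all neighbors $\be$ of $\al$, all $g\in G$ and all $\xi\neq 0$.
\end{prop}
\begin{proof}
  By \eqref{equiv}, $f_\be$ is annihilated by $\fm$ and generates a
  highest weight module for $\fg_0\otimes\C$ in $C^\infty(G,\C)$,
  which is zero or has the same highest weight as $W_\be$. Each
  negative simple root vector of $\fg_0\otimes\C$ lies in
  $\fm\otimes\C$ or in $\fg_{-\ga}\otimes\C$ for some
  $\ga\in\Delta\setminus\{\al\}$. By \eqref{unlinked} and Proposition
  \ref{prop2.4}, whose equations are polynomial in $Z$, some power of
  it annihilates $f_\be$. A highest weight module with this property
  is finite dimensional, and hence irreducible or zero. So there is a
  $\fg_0$--homomorphism
  $$
  W_\be\to C^\infty(G),\qquad w\mapsto f_w,
  $$
  which maps $w_\be$ to $f_\be$. The ideal $\fp_+\subset\fp$
  annihilates $f_\be$ and thus the whole image, so this is a
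  $\fp$--homomorphism.

  For $U\in\fp$, it follows that $f_{\exp(-tU)w}(g\exp(tU))$ is
  independent of $t$. This gives $f_w(gb)=f_{bw}(g)$ for $b$ in the
  identity component of $P$. By \eqref{equiv}, the same equation holds
  for $b\in M$, and hence for all $b\in P$. Taking all $\be$ together
  and using Lemma \ref{lem2.2}, we have obtained a smooth section $F$
  of $G\times_P\cW_2^*$.

  Put $\Om=LF$. Then the value of $g^*\Om$ on $w_\be\in\La^2T_oX$ is
  $f_\be(g)$. Replacing $g$ by $gs$ with $s\in S_\be$, we conclude
  that $j_\be^*g^*\Om=\om_{\be,g}$, which is \eqref{hemi}.
\end{proof}

\subsection{Closedness}\label{2.6}
One might expect that $d\Om=0$ imposes further equations on $\ph$. The
following result shows that it does not.

\begin{prop}\label{prop2.6}
  Let $\Om$ be a two--form on $X$ with $\partial^*d\Om=0$, which
  satisfies \eqref{hemi} for some $\ph\in\Ga(\cF)$. Then $\Om$ is
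  closed.
\end{prop}
\begin{proof}
  Put $\Theta=d\Om$, and view elements of $\fg$ as vector fields on
  $X$ via the left action. Fix a linked pair $(\be,\ga)$, an element
  $Z\in\fg_{-\ga}$, and $g\in G$. For $v$ in $\R^{3*}$, respectively
  in $\R^3$, consider the two--form
  $$
  b(v):=j_\be^*\big(i_{Z(v)}g^*\Theta\big)
  $$
  on $\R P^2$. We claim that all these forms vanish. Evaluating at
  $[e_1]$ and using Lemma \ref{lem2.2}, this implies $\pi(\Theta)=0$,
  and hence $\Theta=0$.

  Let $\ell$ be an oriented line and let $D$ be a hemisphere with
  boundary $2\ell$ in any plane through $\ell$. For $U\in\fg$,
  differentiating \eqref{hemi} and using Cartan's formula gives
  \begin{equation}\label{flux}
  \int_Di_Ug^*\Theta=2\tfrac{d}{dt}\big|_{t=0}\,\ph(g\exp(tU)\ell)
  -2\int_\ell i_Ug^*\Om .
  \end{equation}
  In particular, the left hand side is independent of the plane. Below,
  $B(v;y)$ denotes the odd function of degree $-3$ in $y$ that
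  corresponds to $b(v)$.

  \smallskip

  \textit{Type I}. Here $Z$ lies in $\fp$ and commutes with
  $\fg_{\pm\al}$, so it vanishes along $\ell_0$. By \eqref{Zpoly},
  $Z(\xi)$ vanishes along $j_\be(\ell_\xi)$, and \eqref{flux} shows
  that $\int_{D_\xi}b(\xi)=0$ for all $\xi\neq 0$.

  Now $B(\xi;e_1)$ is the value of $g^*\Theta$ on
  $w_\be\wedge Z(\xi)\in\La^3(\fg/\fp)$. The matrices
  $n=\id+t_2E_{12}+t_3E_{13}$ in $S_\be$ lie in $P_+$. They fix
  $w_\be$, and $ne_1^*$ runs through all $\xi$ with $\xi(e_1)=1$. We
  know that $\partial^*\Theta=0$ and that $w_\be\wedge
  Z(e_1^*)\in\cW_3$. By (K), the value of $g^*\Theta$ on
  $n\cdot(w_\be\wedge Z(e_1^*))=w_\be\wedge Z(ne_1^*)$ is therefore
  independent of $n$. Thus $B(\xi;e_1)=\xi(e_1)^cB(e_1^*;e_1)$.
  Applying this to $gs$ with $s\in S_\be$, we obtain
  $$
  B(\xi;y)=\xi(y)^cB_0(y)
  $$
  for a smooth function $B_0$ of parity $(-1)^{c+1}$. Consequently,
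  $$
  \int_{S^2}\max(\xi(y),0)^cB_0(y)\,dy=0\qquad\text{for all }\xi\neq0.
  $$
  Differentiating $c$ times with respect to $\xi_1$, we see that the
  odd function $y_1^cB_0(y)$ has vanishing integral over each
  hemisphere. By Lemma \ref{lem2.3}, $B_0=0$.

  \smallskip

  \textit{Type II}. Here $Z$ lies in the Lie algebra of $S_\ga$, so it
  is tangent to the plane $j_\ga(\R P^2)$, which contains $\ell_0$.
  For any three--form, its contraction with $Z$ therefore has zero
  pullback to that plane. By \eqref{flux}, the integral of
  $i_Zg^*\Theta$ also vanishes on the hemisphere in $j_\be(\R P^2)$
  bounded by $\ell_0$. Applying this to $gs$ with $s\in S_\be$, we get
  $$
  \int_{D_\xi}b(x)=0\qquad\text{whenever }\xi(x)=0.
  $$
  Write $B(x;y)=\sum x_iB_i(y)$. By \eqref{Fourier}, the last equation
  means that $\widehat{B_i}(\xi)=h(\xi)\xi_i$ for a function $h$ which
  is smooth off the origin and homogeneous of degree $-1$. On the other
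  hand, $Z\in\fp$ implies that $Z(y)$ vanishes at $j_\be([y])$, so
  $\sum y_iB_i(y)=0$. The Fourier transform of this identity gives
  $0=\sum\partial_{\xi_i}(h\xi_i)=2h$ off the origin. Hence all $B_i$
  vanish by Lemma \ref{lem2.3}.
\end{proof}

\subsection{The range}\label{2.7}
We can now put the pieces together.

\begin{thm}\label{thm2.7}
  Let $X$ be admissible. Then $\ph\in\Ga(\cF)$ is the X--ray transform
  of a smooth section of $H^*$ if and only if it satisfies the John
  equations.
\end{thm}
\begin{proof}
  Suppose that $\ph=T\si$ and extend $\si$ to a one--form $\tau$. Then
  $\om_{\be,g}=j_\be^*g^*d\tau$, so $f_\be(gb)$ is the value of
  $g^*d\tau$ on $b\cdot w_\be$ for all $b\in P$. By \eqref{Zk}, we get
  $Z^kf_\be=0$, and $\cJ\ph=0$ follows from Proposition \ref{prop2.4}.

  Conversely, suppose that $\cJ\ph=0$. The form $\Om$ from Proposition
  \ref{prop2.5} is closed by Proposition \ref{prop2.6}, so
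  $\Om=d\tau$ by Lemma \ref{lem2.2b}. Stokes' theorem and \eqref{hemi}
  show that $\int_\ell\tau=\ph(\ell)$ for each oriented line, so
  $\ph=T(\tau|_H)$.
\end{proof}

\begin{remark}\label{rem2.7}
  If primitives are chosen by Hodge theory on $X$, then all steps in
  the proofs are continuous linear maps. So we obtain continuous linear
  right inverses $\ker(\cJ)\to\Ga(H^*)$ and $\ker(T)\to C^\infty(X)$,
  and Theorems \ref{thm2.3} and \ref{thm2.7} hold with smooth
  parameters. They can therefore be applied along the fibers of any
  projection between flag manifolds which has admissible fibers. An
  example is given by the two Legendrean fibrations of the flat
  Lagrangean contact structure in dimensions at least five.
\end{remark}

\section{BGG sequences and their quotients}\label{3}
We now allow coefficients in an arbitrary irreducible representation.
No further analysis is needed for this, since the relevant sequence
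splits off from the one for trivial coefficients after tensoring with
the representation. All sections are complex valued in what follows.
For representations with a real structure, one may take real parts.

\subsection{The transform with coefficients}\label{3.1}
Let $V$ be a finite dimensional irreducible complex representation of
$G$ with lowest weight $-\la$, and put $r=\la(\al^\vee)$. There is a
grading $V=V_0\oplus V_1\oplus\cdots$ with $\fg_iV_j\subset V_{i+j}$
and with the lowest weight vector in $V_0$. The subspaces
$V^j=\bigoplus_{i\geq j}V_i$ are $P$--invariant. By Kostant's theorem,
$H_0(\fp_+,V)\cong V_0$, while $H_1(\fp_+,V)$ is represented by the
irreducible component of $\fg_1\otimes V_r$ with lowest weight
$-\la+(r+1)\al$. We denote the induced bundles on $X$ by $\cH_0$ and
$\cH_1$.

On the homogeneous model, the tractor bundle of $V$ is $X\times V$
with the trivial connection. The BGG splitting operator is a
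$G$--equivariant differential operator $L_0:\Ga(\cH_0)\to
C^\infty(X,V)$ which splits the natural projection. The \textit{first
  BGG operator} $D:\Ga(\cH_0)\to\Ga(\cH_1)$ maps $s$ to the component
of $dL_0s$ in $\cH_1$, see \cite{CSS,CD}.

Let $\fq_+$ be the nilradical of the Lie algebra of $Q$. The quotient
$V/\fq_+V$ is an irreducible representation of the Levi factor of $Q$
with lowest weight $-\la$. Since $\al$ is an isolated node in the
diagram of that Levi factor, the grading of this quotient stops in
degree $r$, so $V^{r+1}\subset\fq_+V$. For $\ell=g\ell_0$, put
$V_\ell=V/g(\fq_+V)$. The value of $\si\in\Ga(\cH_1)$ at
$go\in\ell$ is a linear map from $H_{go}$ to $gV^r/gV^{r+1}$, and we
have just seen that the latter space maps naturally to $V_\ell$. So
$\si$ induces a $V_\ell$--valued one--form $\si_\ell$ on each line
$\ell$.

\begin{definition}\label{def3.1}
  Put $\cF_V=\cF\otimes(G\times_Q(V/\fq_+V))$. The \textit{X--ray
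    transform} associated to $V$ is the map
  $T_V:\Ga(\cH_1)\to\Ga(\cF_V)$ given by
  $T_V\si(\ell)=\int_\ell\si_\ell$.
\end{definition}

The group $G$ acts diagonally on $C^\infty(X)\otimes V$,
$\Ga(H^*)\otimes V$ and $\Ga(\cF)\otimes V$, so the Casimir element
$\mathcal C$ of $\fg$ acts on these spaces by differential operators.
Let $\rho$ be the half sum of the positive roots of $\fg_\C$. Then
$c_V=|\la+\rho|^2-|\rho|^2$ is the eigenvalue of $\mathcal C$ on $V$.
The following is a standard instance of the translation principle,
whose proof we include for completeness.

\begin{lemma}\label{lem3.1}
  Each of these three spaces is annihilated by a non--zero polynomial
  in $\mathcal C$. The generalized eigenspaces for $c_V$ are the
  isomorphic images of $\Ga(\cH_0)$, $\Ga(\cH_1)$ and $\Ga(\cF_V)$
  under $G$--equivariant differential operators $L_0$, $L_1$ and
  $L_Y$. Here $L_0$ is the BGG splitting operator, $L_1\si$ has values
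  in $G\times_PV^r$ and agrees with $\si$ modulo $G\times_PV^{r+1}$,
  and $L_Y$ splits the natural projection onto $\Ga(\cF_V)$.
\end{lemma}
\begin{proof}
  The three spaces consist of the sections of the homogeneous bundles
  induced by the $P$--modules $V$ and $\fg_1\otimes V$, and by the
  $Q$--module $V$ twisted with the orientation character. These
  modules have finite filtrations with irreducible quotients. If such
  a quotient has lowest weight $-\nu$, then $\mathcal C$ acts on
  sections of the induced bundle by $|\nu+\rho|^2-|\rho|^2$, see
  \cite{Casimir}.

  Put $w=s_\al$ in the second case and $w=\id$ in the other cases.
  Then $\nu+\rho=w\rho+\mu$ for a weight $\mu$ of $V^*$, and $\nu$
  occurs at most as often as $\mu$. Now
  $$
  |w\rho+\mu|^2=|\rho|^2+|\mu|^2+2\langle\rho,w^{-1}\mu\rangle
  \leq|\rho+\la|^2,
  $$
  with equality only for $\mu=w\la$, which has multiplicity one. So
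  exactly one quotient has eigenvalue $c_V$, namely the one inducing
  $\cH_0$, $\cH_1$ or $\cF_V$. In the second case, we choose the
  filtration such that it contains $\fg_1\otimes V^{r+1}$ and the
  preimage of $H_1(\fp_+,V)$ in $\fg_1\otimes V^r$ as consecutive
  terms.

  It follows that the generalized eigenspace lies in the filtration
  component determined by this quotient, and projects isomorphically
  onto the sections of the quotient bundle. The inverse is obtained by
  applying the spectral projection, a polynomial in $\mathcal C$, to an
  arbitrary lift. So it is a differential operator. Finally, the BGG
  splitting operator is equivariant. Hence it has values in the
  eigenspace for $c_V$, and it must coincide with this inverse.
\end{proof}

\subsection{Exactness}\label{3.2}
We define the \textit{John operator} associated to $V$ by
$$
\cJ_V:=(\cJ\otimes\id)\circ L_Y:\Ga(\cF_V)\to\Ga(\cK\otimes V).
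$$
This is a $G$--invariant linear differential operator on $Y$. The
equation $\cJ_V\ph=0$ says that each component of the $V$--valued odd
function $L_Y\ph$ solves the equations from Definition \ref{def2.4}.

\begin{thm}\label{thm3.2}
  Let $X=G/P$ be an admissible flag manifold and let $V$ be a finite
  dimensional irreducible representation of $G$. Then the sequence
  $$
  0\to V\to\Ga(\cH_0)\xrightarrow{\ D\ }\Ga(\cH_1)
  \xrightarrow{\ T_V\ }\Ga(\cF_V)\xrightarrow{\ \cJ_V\ }
  \Ga(\cK\otimes V)
  $$
  is exact. It remains exact after passing to the invariants of any
  compact subgroup of $G$.
\end{thm}
\begin{proof}
  Write $d_Hu=du|_H$. As $H$ is bracket generating, the kernel of
  $d_H$ consists of the constants. By Theorems \ref{thm2.3} and
  \ref{thm2.7}, we thus have an exact sequence
  $$
  0\to V\to C^\infty(X)\otimes V\to\Ga(H^*)\otimes V\to
  \ker(\cJ)\otimes V\to 0,
  $$
  in which the maps $d_H\otimes\id$ and $T\otimes\id$ commute with
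  $\mathcal C$. Each term is a finite direct sum of generalized
  eigenspaces of $\mathcal C$, so those for $c_V$ form an exact
  sequence. By Lemma \ref{lem3.1}, they are identified with $V$,
  $\Ga(\cH_0)$, $\Ga(\cH_1)$ and $\ker(\cJ_V)$.

  It remains to identify the maps. For $s\in\Ga(\cH_0)$ we have
  $d_HL_0s=L_1\si$, where $\si$ is the component of $d_HL_0s$ in
  $\cH_1$. Since $H_1(\fp_+,V)$ is contained in $\fg_1\otimes V$, this
  is also the component of $dL_0s$, so $\si=Ds$. Next, for any
  $\si\in\Ga(\cH_1)$, restrict $L_1\si$ to a line $\ell$ and project
  its values to $V_\ell$. Since $V^{r+1}\subset\fq_+V$, the result is
  $\si_\ell$. Thus $(T\otimes\id)L_1\si$ projects to $T_V\si$, and as
  it lies in the eigenspace, it equals $L_YT_V\si$.

  The last claim follows by averaging preimages over the compact
  subgroup.
\end{proof}

\subsection{Parabolic contact structures}\label{3.3}
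The contact gradings of real simple Lie algebras are listed in Example
3.2.10 of \cite{book}. Comparing with Section \ref{2.1}, we see that
Theorem \ref{thm3.2} applies to the homogeneous models of the
following parabolic contact structures:
\begin{itemize}
\item contact projective structures in dimensions at least five;
\item Lie contact structures associated to $\mathfrak{so}(p,q)$ with
  $p,q\geq 4$;
\item the exceptional structures associated to $F_{4(4)}$, $E_{6(6)}$,
  $E_{6(2)}$, $E_{7(7)}$, $E_{7(-5)}$, $E_{8(8)}$ and $E_{8(-24)}$.
\end{itemize}
Let us work out how the first case descends along the contactification
from Section 3.4 of \cite{PCS2}. Here $G=Sp(2n+2,\R)$ with $n\geq 2$,
$X=\R P^{2n+1}$, and $H$ is the contact distribution. Identifying
$\R^{2n+2}$ with $\C^{n+1}$, the quotient of $X$ by the scalars
$U(1)\subset G$ is $\C P^n$. The lines in $X$ are the images of the
horizontal great circles of the Hopf fibration. Each of them projects
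isometrically onto a closed geodesic of the Fubini--Study metric, and
the lines over a fixed geodesic form one $U(1)$--orbit.

For $m\geq 1$, let $V$ be the space of homogeneous polynomials of
degree $m-1$ on the cone of bivectors $x\wedge y$ for which $x$ and
$y$ span an isotropic subspace. Then $\la$ is $m-1$ times the second
fundamental weight, and $r=0$. Using the round metric to trivialize
densities, we get $\cH_0=S^{m-1}H^*$ and $\cH_1=S^mH^*$. Along a unit
speed horizontal great circle $x(t)$, the bivector $x\wedge\dot x$ is
constant, and the projection $V\to V_\ell$ is evaluation on it.
Applying this projection to $L_0s$ and to $L_1\si$ gives
$$
Ds(\dot x,\dots,\dot x)=\tfrac{d}{dt}\,s(\dot x,\dots,\dot x),\qquad
T_V\si(\ell)=\int_0^\pi\si(\dot x,\dots,\dot x)\,dt.
$$
So $U(1)$--invariant sections of $\cH_0$ and $\cH_1$ are symmetric
tensor fields on $\C P^n$, on which $D$ acts as the symmetrized
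covariant derivative and $T_V$ as the geodesic X--ray transform.
Invariant sections of $\cF_V$ are functions on oriented geodesics
which are multiplied by $(-1)^m$ under reversal. The last part of
Theorem \ref{thm3.2} now gives the following result, whose first part
is the main theorem of \cite{E-G}.

\begin{cor}\label{cor3.3}
  Let $n\geq 2$ and $m\geq 1$.

  (1) A symmetric $m$--tensor field on $\C P^n$ has vanishing X--ray
  transform if and only if it is a symmetrized covariant derivative.

  (2) A smooth function on the oriented closed geodesics of $\C P^n$
  is the X--ray transform of a symmetric $m$--tensor field if and only
  if it has parity $(-1)^m$ and its pullback to the oriented contact
  lines lies in the kernel of $\cJ_V$.
\end{cor}

\subsection{Examples}\label{3.4}
Consider the quadric $X=(S^p\times S^q)/\{\pm1\}$ with its conformal
structure of signature $(p,q)$. It is defined by the first simple root
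of $\mathfrak{so}(p+1,q+1)$, and it is admissible for $p,q\geq 2$. The
lines are the null geodesics. Let $V$ be the $(m-1)$st Cartan power of
the adjoint representation. Then $\cH_0$ and $\cH_1$ are the bundles
of trace--free symmetric covariant tensors of degrees $m-1$ and $m$
with conformal weight $2m-2$, and $D$ is the conformal Killing
operator. Theorem \ref{thm3.2} shows that the kernel of the light ray
transform on $\cH_1$ is the image of that operator, and that its range
is the kernel of $\cJ_V$.

In Lorentzian signature, the root $\al$ lies on a double edge, and
already Theorem \ref{thm2.3} fails. Let $q\geq 2$, let $t$ be the
angle on $S^1$ and let $y$ be a linear coordinate on $S^q$. The form
$\cos(3t)\,dy$ descends to $(S^1\times S^q)/\{\pm1\}$ and is not
closed. Along a null geodesic, $y$ is a linear combination of $\cos t$
and $\sin t$, so all periods of this form vanish.

The same happens for the contact projective structure on $\R P^3$,
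whose quotient is $\C P^1=S^2$. A one--form on $S^2$ which changes
sign under the antipodal map has zero integral over each great circle,
but it need not be closed. If its pullback to $H$ were of the form
$d_Hu$, then averaging $u$ over $U(1)$ would show that the original
form is exact. So the restriction to $n\geq 2$ in Corollary
\ref{cor3.3} is exactly the admissibility condition for the contact
grading of $\mathfrak{sp}(2n+2,\R)$.

\begin{thebibliography}{99}

\bibitem{B-E} T.~N.~Bailey and M.~G.~Eastwood, \textit{Zero--energy
  fields on real projective space}, Geom. Dedicata \textbf{67} (1997),
  245--258.

\bibitem{CD} D.~M.~J.~Calderbank and T.~Diemer, \textit{Differential
  invariants and curved Bernstein--Gelfand--Gelfand sequences},
  J. Reine Angew. Math. \textbf{537} (2001), 67--103.

\bibitem{PCS2} A.~\v Cap and T.~Sala\v c, \textit{Parabolic
  conformally symplectic structures II; parabolic contactification},
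  Ann. Mat. Pura Appl. \textbf{197} (2018), 1175--1199.

\bibitem{PCS3} A.~\v Cap and T.~Sala\v c, \textit{Parabolic
  conformally symplectic structures III; invariant differential
  operators and complexes}, Doc. Math. \textbf{24} (2019), 2203--2240.

\bibitem{book} A.~\v Cap and J.~Slov\'ak, \textit{Parabolic geometries
  I. Background and general theory}, Math. Surveys Monogr. 154, Amer.
  Math. Soc., 2009.

\bibitem{CSS} A.~\v Cap, J.~Slov\'ak and V.~Sou\v cek,
  \textit{Bernstein--Gelfand--Gelfand sequences}, Ann. of Math.
  \textbf{154} (2001), 97--113.

\bibitem{Casimir} A.~\v Cap and V.~Sou\v cek, \textit{Curved Casimir
  operators and the BGG machinery}, SIGMA \textbf{3} (2007), Paper 111.

\bibitem{DM} A.~D'Agnolo and C.~Marastoni, \textit{Real forms of the
  Radon--Penrose transform}, Publ. Res. Inst. Math. Sci. \textbf{36}
  (2000), 337--383.

\bibitem{Eastwood} M.~G.~Eastwood, \textit{Complex methods in real
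  integral geometry}, Rend. Circ. Mat. Palermo (2) Suppl. \textbf{46}
  (1997), 55--71.

\bibitem{E-G} M.~G.~Eastwood and H.~Goldschmidt, \textit{Zero--energy
  fields on complex projective space}, J. Differential Geom.
  \textbf{94} (2013), 129--157.

\bibitem{Funk} P.~Funk, \textit{\"Uber Fl\"achen mit lauter
  geschlossenen geod\"atischen Linien}, Math. Ann. \textbf{74} (1913),
  278--300.

\bibitem{GG} J.~Gasqui and H.~Goldschmidt, \textit{Radon transforms
  and the rigidity of the Grassmannians}, Ann. of Math. Stud. 156,
  Princeton Univ. Press, 2004.

\bibitem{GGS} I.~M.~Gelfand, M.~I.~Graev and Z.~Ya.~Shapiro,
  \textit{Differential forms and integral geometry}, Funct. Anal.
  Appl. \textbf{3} (1969), 101--114.

\bibitem{Hormander} L.~H\"ormander, \textit{The analysis of linear
  partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem{Ilmavirta} J.~Ilmavirta, \textit{X--ray transforms in
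  pseudo--Riemannian geometry}, arXiv:1608.03063.

\bibitem{John} F.~John, \textit{The ultrahyperbolic differential
  equation with four independent variables}, Duke Math. J. \textbf{4}
  (1938), 300--322.

\bibitem{Kakehi} T.~Kakehi, \textit{Integral geometry on Grassmann
  manifolds and calculus of invariant differential operators},
  J. Funct. Anal. \textbf{168} (1999), 1--45.

\bibitem{Kostant} B.~Kostant, \textit{Lie algebra cohomology and the
  generalized Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961),
  329--387.

\bibitem{MT} C.~Marastoni and T.~Tanisaki, \textit{Radon transforms
  for quasi--equivariant $\mathcal D$--modules on generalized flag
  manifolds}, arXiv:math/9911095.

\bibitem{Michel} R.~Michel, \textit{Sur quelques probl\`emes de
  g\'eom\'etrie globale des g\'eod\'esiques}, Bol. Soc. Brasil. Mat.
  \textbf{9} (1978), 19--37.

\bibitem{Oshima} T.~Oshima, \textit{Generalized Capelli identities and
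  boundary value problems for $GL(n)$}, in: Structure of solutions of
  differential equations (Katata/Kyoto, 1995), World Scientific, 1996.

\bibitem{Sharafutdinov} V.~A.~Sharafutdinov, \textit{Integral geometry
  of tensor fields}, VSP, Utrecht, 1994.

\bibitem{Zuckerman} G.~Zuckerman, \textit{Tensor products of finite
  and infinite dimensional representations of semisimple Lie groups},
  Ann. of Math. \textbf{106} (1977), 295--308.

\end{thebibliography}

\end{document}
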